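\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{Nonreal zeros of the zeta functions of spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact rank one symmetric space of dimension $d$, and let $b(M)$ be the infimum of the real parts of the nonreal zeros of its spectral zeta function $\sum\lambda_j^{-s/2}$. We prove that $b(M)$ is asymptotic to $2\log d$ for spheres and to $4\log d$ for projective spaces, and we find the second term. It follows that the spectral Riemann hypothesis of Xu and Xu holds for all but finitely many of these spaces, and that their question whether $\inf_{d\ge2}b(S^d)>\frac12$ has an affirmative answer.

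Mathematics Subject Classification: 11M41, 58J50.
\end{abstract}

\section{Introduction}

The zeta function of a closed Riemannian manifold $M$ goes back to Minakshisundaram and Pleijel \cite{mp}. We normalize it as
$$\zeta_M(s)=\sum_{\lambda_j>0}\lambda_j^{-s/2},$$
where the $\lambda_j$ are the eigenvalues of the Laplacian, and we put
$$b(M)=\inf\{\re s:\ \zeta_M(s)=0,\ \im s\ne0\}.$$
For the unit circle $\zeta_M(s)=2\zeta(s)$, and $b(M)\ge\frac12$ is equivalent to the Riemann hypothesis. For flat tori the inequality can fail, by the work of Davenport and Heilbronn \cite{dh} on Epstein zeta functions.

Xu and Xu \cite[Conjecture 1.1]{xx} conjecture that for a compact rank one symmetric space of dimension at least two, every nonreal zero has real part greater than $\frac12$. They call this, together with the case of the circle, the spectral Riemann hypothesis. They establish the following cases with computer assistance. The spheres are treated in a companion paper, whose result is stated in \cite[\S1.1]{xx}.

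\begin{thm}[Xu and Xu]\label{xu}
One has $b(M)>\frac12$ for $M=S^d$ with $d\ge2$, for $\mathbb{RP}^2$ and $\mathbb{RP}^3$, and for $\mathbb{CP}^m$ with $2\le m\le5$.
\end{thm}

This leaves three infinite families of projective spaces, and the Cayley plane. For spheres they leave open whether the numbers $b(S^d)$ stay away from $\frac12$ \cite[\S1.2]{xx}.

We determine $b(M)$ asymptotically in all four infinite families. This settles the question about spheres, and proves the conjecture in all sufficiently large dimensions. We do not compute how large the dimension must be. So the conjecture remains open for finitely many projective spaces, the Cayley plane among them, and of course for the circle.

Three devices are taken from \cite{xx}, where they are used for $\mathbb{CP}^m$: comparing a winding number with a count of real zeros, moving the Abel--Plana contour onto the negative axis, and approximating by a Hurwitz zeta function when $|s|$ is large. What we add is a count of real zeros valid for all four families, and asymptotic formulas that cover every height at once as $d\to\infty$. The error function enters because a saddle point meets a pole, a classical phenomenon \cite{vdw}.

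\subsection{Notation}

Rescaling the metric does not move the zeros. After rescaling, the eigenvalues are $\lambda(n)=n(n+\rho)$, for $n\ge0$, with multiplicities $D(n)$, where (see \cite{cw})
\begin{equation}\label{D}
D(z)=\frac{(2z+\rho)\,\Gamma(\beta+1)\,\Gamma(z+\rho)\,\Gamma(z+\frac d2)}{\Gamma(\rho+1)\,\Gamma(\frac d2)\,\Gamma(z+1)\,\Gamma(z+\beta+1)}=\prod_{i=1}^{d-1}\Big(1+\frac z{c_i}\Big).
\end{equation}
Here $\rho=\frac d2+\beta$. One of the $c_i$ is $a=\rho/2$. The others, and the parameters $\beta$ and $\nu$, are as follows.
$$\begin{array}{l|c|c|c|l}
M&d&\beta&\nu&\mbox{the other }c_i\\ \hline
S^d&d&\frac d2-1&1&1,2,\dots,d-2\\
\mathbb{RP}^d&d&-\frac12&2&\frac12,1,\dots,\frac{d-2}2\\
\mathbb{CP}^m&2m&0&2&1,\dots,m-1,\mbox{ each twice}\\
\mathbb{HP}^m&4m&1&2&1,\dots,2m-1\mbox{ and }2,\dots,2m
\end{array}$$

From now on $d$ is large. The letters $c,C$ denote positive constants independent of $d$, and $o(1)$ refers to $d\to\infty$, uniformly in the range under discussion. We write $\Log$ for the principal logarithm.

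The $c_i$ lie in $[\frac12,\rho]$, are symmetric about $a$, and include every integer in $[1,a]$. In increasing order they satisfy $c_i=i/\nu+O(1)$. Therefore
$$L:=\sum_i\frac1{c_i}=\nu\log d+O(1),$$
and partial summation gives
\begin{equation}\label{A}
\frac{D'}D(z)=A(z)+O(|z|^{-1}),\quad A(z):=\nu\Log\Big(1+\frac\rho z\Big),\qquad |z|\ge\tfrac12,\ |\arg z|\le\tfrac{3\pi}4 .
\end{equation}

We use the variable $v=s/2=\sigma+it$, and study
$$Z(v)=\sum_{n\ge1}f(n),\qquad f(z)=D(z)\exp\big(-v\Log z-v\Log(z+\rho)\big).$$
For a function $F$ of $v$, let $F^*(v)=\overline{F(\bar v)}$. Finally, put
$$q=e^{2\pi iz},\qquad k(z)=\frac q{1-q}=-\frac12+\frac i2\cot\pi z,$$
and let $\psi$ be the following logarithm of $fq$:
$$\psi(z)=\sum_i\Log(1+z/c_i)-v\Log z-v\Log(z+\rho)+2\pi iz .$$

\subsection{Statement of Main Result}

Let $\Phi$ be the Gaussian distribution function, continued to the complex plane:
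$$\Phi(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}\int_0^\infty e^{xu-u^2/2}\,du .$$
It has order two and is not the exponential of a polynomial, so it has zeros. None is real. None has $\re x\le0$, since the imaginary part of the integral is then the sine transform of a strictly decreasing function. Let $\xi\ge0$ be the infimum of the real parts of the zeros. Tables give $\xi\approx1.916$ \cite[\S7.13]{dlmf}, but we do not use this value.

\begin{thm}\label{main}
As $M$ runs through the compact rank one symmetric spaces and $d\to\infty$,
$$b(M)=2\nu\log d+(2\xi+o(1))\sqrt{\nu\log d}.$$
More precisely, we have the following.
\begin{description}
\item[A)] For $d$ sufficiently large, every zero of $Z$ with $\sigma\le\frac14$ is real.
\item[B)] Fix $K>0$. For any sequence of spaces with $d\to\infty$, and of nonreal zeros $v$ with $\sigma\le L+K\sqrt L$, the numbers $(v-L)/\sqrt L$ are bounded and all their limit points are zeros of $\Phi$.
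\item[C)] If $\Phi(x_0)=0$, then $Z$ has a nonreal zero $L+(x_0+o(1))\sqrt L$.
\end{description}
\end{thm}

The formula for $b(M)$ follows from B) and C) on taking $K>\xi$.

\begin{cor}
The spectral Riemann hypothesis holds for all but finitely many compact rank one symmetric spaces. Moreover $\inf_{d\ge2}b(S^d)$ is attained and is greater than $\frac12$.
\end{cor}

Indeed $b(M)\to\infty$, and Theorem \ref{xu} covers the finitely many remaining spheres. This is the only place where we use Theorem \ref{xu}.

\section{Basic Counting Result}

We shall prove part A) without estimating $Z$ throughout the left half plane. An exact formula supplies many real zeros there, and estimates on the boundary show that no room is left for a conjugate pair. The following lemma isolates this step.

\begin{lem}\label{count}
Let $W$ be a real function on $(0,\infty)$, not almost everywhere zero, with at most $\kappa$ changes of sign. Suppose that $\mathcal M(p)=\int_0^\infty\mu^pW(\mu)\,d\mu$ converges absolutely for $p>0$. Let $F=F^*$ be meromorphic, with no poles on the negative axis, and suppose that
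$$F(-p_j)=(-1)^j\mathcal M(p_j),\qquad 0<p_1<\dots<p_N .$$
Let $\mathcal R$ be a rectangle that is symmetric about the real axis and contains the points $-p_j$. If $F$ has at most $N-\kappa$ zeros in $\mathcal R$, then they are all real.
\end{lem}

\pf By Laguerre's rule of signs \cite[Part V, Problem 80]{ps}, $\mathcal M$ has at most $\kappa$ positive zeros. So at least $N-1-\kappa$ of the intervals $(p_j,p_{j+1}]$ contain none. For each of these, either $F(-p_j)=0$, or $F(-p_j)$ and $F(-p_{j+1})$ have opposite signs. In both cases $F$ vanishes in $(-p_{j+1},-p_j]$. At most one zero in $\mathcal R$ is now unaccounted for, and nonreal zeros come in pairs. \done

\subsection{Exact Formulas}

For $\sigma>d/2$ the Abel--Plana formula gives
\begin{equation}\label{AP}
Z=I_0+H_0+H_0^*,\qquad I_0=\int_{1/2}^\infty f\,dz,\qquad H_0=\int_{1/2}^{1/2+i\infty}fk\,dz .
\end{equation}
The function $H_0$ is entire. Going once clockwise around $[-\rho,0]$ multiplies $f$ by $e^{4\pi iv}$. Hence
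\begin{equation}\label{I0}
I_0=(1-e^{4\pi iv})^{-1}\oint f\,dz,
\end{equation}
where the path starts at $\frac12$ and runs clockwise at distance $\frac12$ from $[-\rho,0]$, with $f$ continued along it. This extends \eqref{AP} to all $v$.

For $\sigma<0$ put $H=H_0+\int_0^{1/2}fk\,dz$. Expanding at $z=0$, we see that $H$ continues meromorphically, with at most simple poles at $v=0,1,2,\dots$ and no others. Thus
$$J(v)=-\rho^v(1-e^{2\pi iv})H(v)$$
is entire.

\begin{prop}\label{exact}
Let $F=Z$ if $d$ is even, and $F=Z\cot\pi v$ if $d$ is odd.
\begin{description}
\item[i)] With $\omega=(-1)^de^{2\pi iv}$,
\begin{equation}\label{ZJ}
Z=-\rho^{-v}\,\frac{J-\omega J^*}{1-\omega}.
\end{equation}
\item[ii)] $F$ is holomorphic for $\sigma<1$, apart from at most a simple pole at $0$ when $d$ is odd.
\item[iii)] For each positive integer $N$ there are $p_1<\dots<p_N$ in $(0,N]$ at which $F$ has the form required in Lemma \ref{count}, with $\kappa=\lceil\beta\rceil$.
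\end{description}
\end{prop}

\pf Let $\sigma<0$. Since $k+\bar k=-1$ on the real axis, \eqref{AP} becomes $Z=I+H+H^*$, where $I=I_0+\int_0^{1/2}f\,dz$.

Move the path defining $H$ so that it runs from $0$ to $-a$ along the upper side of the axis, and then vertically upward. The poles of $k$ on this path are cancelled by zeros of $D$. On the path $\lambda(z)=-\mu$, where $\mu$ increases from $0$ to $\infty$. By the symmetry of the $c_i$ we have $D(-a+iy)=i^{d-1}|D(-a+iy)|$ for $y>0$. Therefore
\begin{equation}\label{neg}
e^{i\pi v}H=\frac12\int_0^aD(-x)(1+i\cot\pi x)\mu^{-v}dx+i^d\int_0^\infty|D(-a+iy)|\,k(-a+iy)\,\mu^{-v}dy .
\end{equation}

If $d$ is even, $D(z)\,dz$ is a polynomial in $\lambda$ times $d\lambda$. Then $I=0$ and $Z=H+H^*$.

If $d$ is odd, $D$ is a polynomial in $\lambda$. Applying the formulas
$$\int_0^\infty\lambda^{-v}dz=\rho^{1-2v}B(1-v,2v-1),\qquad\int_0^a\mu^{-v}dx=\tfrac12\rho^{1-2v}B(1-v,1-v)$$
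and their continuations to each monomial, we find
$$I\cos\pi v=-\int_0^aD(-x)\mu^{-v}dx .$$
Here $\rho$ is an integer, so $k(-a+iy)$ is real. By \eqref{neg} the last integral is therefore $e^{i\pi v}H+e^{-i\pi v}H^*$. This gives $Z=-i\tan(\pi v)(H-H^*)$.

In both cases i) follows. We also have $F=\epsilon H+\bar\epsilon H^*$, with $\epsilon=1$ for even $d$ and $\epsilon=-i$ for odd $d$. This gives ii), because a spectral zeta function is regular at $0$.

For iii), take the $N$ numbers $p\in(0,N]$ with $\epsilon e^{i\pi p}=\pm e^{i\pi\beta}$. The signs alternate. We have $e^{i\pi\beta}i^d=e^{i\pi\rho}$, and $q=e^{-i\pi\rho}e^{-2\pi y}$ on the vertical line. So \eqref{neg} gives
$$\pm F(-p)=\int_0^aD(-x)\frac{\sin\pi(x-\beta)}{\sin\pi x}\,\mu^pdx+2\int_0^\infty|D(-a+iy)|\,\re\frac{e^{-2\pi y}}{1-q}\,\mu^pdy .$$
The second integrand is positive. By \eqref{D} and the reflection formula, the first is a positive multiple of $\Gamma(x-\beta)\sin^2\pi(x-\beta)$. This is nonnegative on $(\beta,a)$, and changes sign only at those of the points $\beta,\beta-1,\dots$ that are positive. There are $\lceil\beta\rceil$ of them. \done

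\subsection{Necessary Estimates}

We need the behaviour of $Z$ in three ranges. The proofs are given after that of the theorem. For the first range, write
$$fk=\frac i{2\pi}\rho^{-v}z^{-v-1}e^{Lz}h(z),\qquad h(z)=D(z)e^{-Lz}\Big(1+\frac z\rho\Big)^{-v}\frac{\pi ze^{\pi iz}}{\sin\pi z}.$$

\begin{lem}\label{low}
Fix $K>0$. Consider a sequence with $d\to\infty$, $0\le\sigma\le L+K\sqrt L$ and $|t|\le2L^{3/2}$.
\begin{description}
\item[i)] If $|v-L|/\sqrt L\to\infty$, then $J(v)=(1+o(1))L^vh(v/L)/\Gamma(1+v)$.
\item[ii)] If $(v-L)/\sqrt L\to x$, then $J(v)=-D(1)(\Phi(x)+o(1))$.
\end{description}
\end{lem}

Next let $w=d-2v$ and $C_d=\prod c_i^{-1}$. For $\re w>0$ put
$$E(v)=\log C_d+\log\Gamma(w)-w\log2\pi+i\pi(w/2-\rho),$$
where $\log\Gamma$ is real on the positive axis.

\begin{lem}\label{far}
If $\sigma\le2L$, $t\ge0$, $|v|\ge d^{12}$ and $\operatorname{dist}(v,\frac12\Z)\ge\frac14$, then
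$$Z(v)=e^{E(v)}\big(1+e^{2\pi i(v+\beta)}+o(1)\big).$$
\end{lem}

\begin{lem}\label{mid}
For large $d$, $Z$ has no zeros in the rectangle $\frac14\le\sigma\le2L$, $L^{3/2}\le t\le d^{12}$. One branch of $\log Z$ on this rectangle satisfies both
\begin{align}
\log Z&=\psi(v/L)+\Log(v/L)+\tfrac{i\pi}4+\tfrac12\log(2\pi/t)+o(1)&&\mbox{at }v=\tfrac14+iL^{3/2},\label{end1}\\
\log Z&=E(v)+o(1)&&\mbox{at }v=\tfrac14+id^{12}.\label{end2}
\end{align}
\end{lem}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

Apply Lemma \ref{low} at $v$ and at $\bar v$. In case i), and in case ii) when $\Phi(x)\ne0$, we get $J(v)\neq0$ and
\begin{equation}\label{Q}
Q(v):=J^*(v)/J(v)=(1+o(1))e^{-2\pi iv/L}.
\end{equation}

\emph{Part A).} On the segment $\sigma=\frac14$, $0\le t\le L^{3/2}$ we have $\omega=\pm ie^{-2\pi t}$, so $\omega(Q-1)=o(1)$. By \eqref{ZJ},
$$Z(v)=-(1+o(1))(L/\rho)^v\,\frac{h(z)}{\Gamma(1+v)},\qquad z=v/L .$$
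In particular $Z(\frac14)<0$. Choose $\arg Z(\frac14)=\pi$ and continue $\log Z$ upward. The continuous logarithm of $h(z)$ which is $o(1)$ at $t=0$ is
$$\psi(z)+v\log\rho-Lz+v\Log z+\Log(2\pi z)-\tfrac{i\pi}2-\Log(1-q).$$
At $t=L^{3/2}$ we have $q=o(1)$, and Stirling's formula gives
$$v\log L-\log\Gamma(1+v)=Lz-v\Log z-\tfrac12\log(2\pi t)-\tfrac{i\pi}4+o(1).$$
Adding these two expressions to $i\pi-v\log\rho$, we obtain the right side of \eqref{end1}. So our branch is that of Lemma \ref{mid}, and it satisfies \eqref{end2}.

Let $N\ge d^{12}$ be an integer, and let $\mathcal R$ be the rectangle $-N-\frac14\le\sigma\le\frac14$, $|t|\le N$. Lemma \ref{far} applies along the rest of the upper half of its boundary, and there $1+e^{2\pi i(v+\beta)}$ has real part $1+o(1)$. At $v=-N-\frac14$ this factor is $1-i$ if $\beta\in\Z$ and $1+i$ otherwise, while $\im E=\pi(N+\frac14-\beta)$. Since $Z$ is real at this point, we arrive with $\arg Z=\pi(N-\lfloor\beta\rfloor)$. By symmetry, the number of zeros of $Z$ in $\mathcal R$ minus the number of its poles is
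$$N-\lfloor\beta\rfloor-1 .$$

In $\mathcal R$ the function $\cot\pi v$ has one more pole than it has zeros. By Proposition \ref{exact} ii), therefore, for either parity of $d$ the function $F$ has at most $N-\lfloor\beta\rfloor-1\le N-\lceil\beta\rceil$ zeros in $\mathcal R$. By Proposition \ref{exact} iii) and Lemma \ref{count} they are real. The functions $F$ and $Z$ have the same nonreal zeros, and $N$ is arbitrary.

\emph{Part B).} We may take $t>0$. By A) and Lemmas \ref{far} and \ref{mid}, the zeros in question satisfy $\sigma>\frac14$ and $t\le L^{3/2}$ once $d$ is large. Suppose that B) fails. Then along a subsequence $(v-L)/\sqrt L$ tends to infinity, or to a point at which $\Phi\ne0$. So \eqref{Q} holds uniformly on the disc of radius $\frac14$ about $v$.

By \eqref{ZJ} we have $|Q(v)|=e^{2\pi t}$, and comparison with \eqref{Q} shows that $t\to0$. The harmonic function $\log|Q|$ is then $o(1)$ on the disc, so its gradient is $o(1)$ on the concentric disc of radius $\frac18$. It vanishes on the real axis. Hence $2\pi t=\log|Q(v)|=o(t)$, a contradiction.

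\emph{Part C).} We may take $\im x_0>0$. Let $v=L+x\sqrt L$, with $x$ in a small disc about $x_0$. Then $\omega\to0$. By \eqref{ZJ} and Lemma \ref{low} ii), $\rho^vZ(v)/D(1)\to\Phi(x)$ uniformly on the disc. Now apply Hurwitz's theorem. \done

\subsection{Proof of Lemma \ref{low}}

Let $\ell(z)$ be the minimum of $1$ and the distance from $z$ to the positive integers. In $|z|\le2L$ the only poles of $h$ are at positive integers, and $(1+z/\rho)^{-v}=1+o(1)$. Splitting the product $D(z)e^{-Lz}=\prod(1+z/c_i)e^{-z/c_i}$ at $c_i=2|z|$, we find in this disc
\begin{equation}\label{h}
|h(z)|\le\frac{Ce^{C|z|\log(2+|z|)}}{\ell(z)},\qquad\Big|\frac{h'}h(z)\Big|\le C\log(2+|z|)+\frac C{\ell(z)},
\end{equation}
the second bound for $|\arg z|\le3\pi/4$. In that sector we also have $|h(z)|\ge ce^{-C|z|\log(2+|z|)}$.

Take the path defining $H$ from $0$ to $-L$, and then vertically upward. On the vertical part, $|\rho^vfk|\le\exp(-L^2+O(L^{3/2}))$ up to height $L$, by \eqref{h}. Above that height \eqref{A} gives $\partial_y\log|D|\le3\pi/2+o(1)$, while $|k|\le2e^{-2\pi y}$ and $|\rho^v\lambda^{-v}|\le e^{2\pi|t|}$. Consequently
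\begin{equation}\label{loop}
J(v)=\frac1{2\pi i}\int e^{\chi(z)}h(z)\frac{dz}z+O(e^{-L^2/2}),\qquad\chi(z)=Lz-v\Log z .
\end{equation}
The integral is over a loop that begins and ends at $-L$, goes counterclockwise around $0$, and encloses no positive integer. The error is negligible, since the main term in i) has modulus at least $e^{-L}$.

It suffices to argue along subsequences. If $v$ is bounded, substitute $z=u/L$ and use the unit circle and the negative axis. Then $|h(u/L)|\le Ce^{|u|/2}$ and $h(u/L)\to1$, so Hankel's formula gives i).

Now let $|v|\to\infty$. Put $z_1=v/L$, the zero of $\chi'$, and $\gamma=\arg v$. We assume $\gamma\ge0$; for $\gamma<0$ the contours are reflected. Stirling's formula gives
\begin{equation}\label{st}
L^v/\Gamma(1+v)\sim e^{\chi(z_1)}/\sqrt{2\pi v}.
\end{equation}
We shall use horizontal rays $\im z=\pm2|z_1|$, running to the left. Along them $\re\chi$ decreases at a rate of at least $L/2$. They are joined to $-L$ by vertical segments, which contribute $O(e^{-L^2/2})$.

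\emph{Case 1: $\gamma\ge\gamma_0>0$.} The central part of the loop is the segment $z=z_1(1+ie^{-i\gamma/2}u)$, with $u$ real, from the point $|z_1|$ to the line $\im z=2|z_1|$. On it
$$\frac{d}{du}\re\chi=-|v|\,u\,\re(z_1/z),\qquad\re(z_1/z)\ge0,$$
and so $\re\chi(z)\le\re\chi(z_1)-c|v|u^2$.

From the upper end we follow the horizontal ray. From the lower end we follow the real axis to $\min(1,|z_1|)$, then a semicircle in the lower half plane, and then the negative axis. Along this route $\re\chi$ increases by at most $K^2$ on the first piece, because $\sigma\le L+K\sqrt L$, and it decreases afterwards. We keep the positive integers outside the loop by indentations of radius $1/L$. These occur only when $|v|\ge L/2$, and they cost a factor $e^{o(|v|)}$.

By \eqref{h}, everything outside $|u|\le|v|^{-2/5}$ is negligible. On this last piece $|z-z_1|\le CL^{-1/10}$, so $h(z)\sim h(z_1)$. The Gaussian integral and \eqref{st} give i).

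\emph{Case 2: $\gamma\to0$.} Now $|z_1|\le1+o(1)$. Use the two horizontal rays and the vertical segment joining them on the line
$$\re z=x_1=\min(\sigma/L,\ 1-L^{-1/2}).$$
On the segment $\partial_y\re\chi=(tx_1-\sigma y)/|z|^2$. So $\re\chi$ is largest at a point within $O(|z_1||v|^{-1/2})$ of $z_1$, and
$$\re\chi(z)\le\re\chi(z_1)+O(1)-c|v|\,|z/z_1-1|^2 .$$
The rays are negligible as before. The functions $(1-z)h(z)$ are uniformly bounded on the segment. Near $[0,1]$ they are equicontinuous and bounded away from zero. Also $|1-z_1|/|1-z|\le1+\sqrt L\,|z-z_1|$ on the segment. Hence dominated convergence applies in the variable $\sqrt{|v|}\,(z-z_1)/|z_1|$.

If $\sqrt L\,|1-z_1|\to\infty$, this gives i). In case ii), put $z=1+u/\sqrt L$. Then
$$\chi(z)=L-xu+\tfrac12u^2+o(1),\qquad(1-z)h(z)\sim-D(1)e^{-L}.$$
So $-J(v)/D(1)$ tends to
$$\frac1{2\pi i}\int_{-1-i\infty}^{-1+i\infty}e^{u^2/2-xu}\,\frac{du}{-u}.$$
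This has derivative $e^{-x^2/2}/\sqrt{2\pi}$ and tends to $0$ as $x\to-\infty$. It is therefore $\Phi(x)$. \done

\subsection{Proof of Lemma \ref{far}}

Put $R=|w|$, $\tau=\re w\ge d/2$ and $\alpha=\frac\pi2+\arg w\in(0,\frac\pi2]$, so that $\sin\alpha=\tau/R$. By Stirling's formula,
$$|e^{E(v)}|\asymp R^{-1/2}V,\qquad V:=C_d\,(R/2\pi e)^\tau e^{2t\alpha}.$$
In the variable $X=z+a$ we have
$$f=C_dX^{w-1}U(X),\qquad U(X)=\Big(1-\frac{a^2}{X^2}\Big)^{-v}\prod_i\Big(1+\frac{c_i-a}X\Big)=1+\sum_{j\ge1}U_jX^{-2j}.$$
Choose $Y\in a+\frac12+\Z$ with $|Y-R^{9/10}|\le1$. For $|X|\ge Y/2$,
\begin{equation}\label{U}
U(X)-1=O(d^2R^{-4/5})=o(R^{-1/2}).
\end{equation}

Let $a'\in(0,1]$ be congruent to $a$ modulo $1$. We estimate $Z(v)-C_d\zeta(1-w,a')$. The terms with $X<Y$ in the two series contribute $O(C_d(eY)^\tau)$. Indeed $D(n)\le C_dX^{d-1}$ and $X^2/\rho\le\lambda(n)\le X^2$ for $n\ge1$, and $\rho^{2L}\le e^\tau$.

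To the remaining terms apply the Abel--Plana formula, based at $Y$, for the function $C_dX^{w-1}(U(X)-1)$. Continue the result in $v$ with $Y$ held fixed. The integral along the real axis becomes
$$C_d\sum_{j\ge1}\frac{U_jY^{w-2j}}{2j-w}=O(C_dY^\tau),$$
since $U_j=O((Y/2)^{2j})$ and $|2j-w|\ge\frac12$.

Take the other two integrals along the circle $|X|=Y$ as far as $\arg X=\pm\alpha$, and then along rays. The kernels are bounded on the arcs, which contribute $O(C_dY^\tau e^{2t\alpha})$. All the contributions so far are $O(V(CR^{-1/10})^\tau)=o(R^{-1/2}V)$. By \eqref{U}, the rays contribute
$$o(R^{-1/2})\,C_de^{2t\alpha}\int_0^\infty\frac{r^{\tau-1}dr}{e^{2\pi r\tau/R}-1}=o(R^{-1/2}V).$$

Thus $Z(v)=C_d\zeta(1-w,a')+o(|e^{E(v)}|)$. The lemma now follows from Hurwitz's formula
$$\zeta(1-w,a')=\frac{\Gamma(w)}{(2\pi)^w}\sum_{n\ge1}n^{-w}\big(e^{i\pi w/2-i\pi n\rho}+e^{-i\pi w/2+i\pi n\rho}\big),$$
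in which the terms $n\ge2$ are negligible because $\tau\to\infty$. \done

\subsection{Proof of Lemma \ref{mid}}

Put $S=\min(t,\rho)$. In our range $L\log t=o(S)$.

\emph{Step 1: the terms $I_0$ and $H_0^*$.} On the path in \eqref{I0} we have $\arg\lambda\le0$ and $|\lambda|\ge\rho/4$. The $i$th smallest of the distances $|z+c_j|$ is at most $i/\nu+O(1)$, so $|D(z)|\le d^C$. On the line $z=\frac12-iy$, $y\geq0$, the same bounds on $\lambda$ hold, and $\partial_y\log|D|\le\pi+O(1/|z|)$ by \eqref{A}. Hence
\begin{equation}\label{ZH}
Z=H_0+O(d^C\rho^{-\sigma}).
\end{equation}

\emph{Step 2: the saddle point.} We compare $\psi$ with
$$\varphi(z)=\int_0^zA(u)\,du-it\Log z-it\Log(z+\rho)+2\pi iz .$$
In the sector of \eqref{A} we have $z(\psi'-\varphi')=O(L)$, and therefore
\begin{equation}\label{comp}
|fq|=\rho^{-\sigma}e^{\re\varphi(z)}(2+|z|)^{O(L)}.
\end{equation}
Put $P=z/(z+\rho)$. Direct calculation gives
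$$z\varphi'(z)=i(1+P)(T(z)-t),\qquad T(z):=\frac{z(2\pi-iA)}{1+P},$$
and
$$\Lambda(z):=(1+P)\frac{zT'(z)}{T(z)}=1+P^2-\frac{\nu(1-P^2)}{A+2\pi i}.$$

Let $z\ne0$ lie in the closed first quadrant. Then $P$ lies in the upper half of the disc $|P-\frac12|\le\frac12$. There $\re P^2\ge-\frac18$, $\im P^2\ge0$ and $|1-P^2|\le2/\sqrt3$. Since $A=-\nu\Log P$, the number $A+2\pi i$ has positive real part and imaginary part at least $\pi$. It follows that
\begin{equation}\label{Lam}
\re\Lambda\ge\frac78-\frac4{\sqrt3\,\pi}>\frac18,\qquad\im\Lambda\ge0,\qquad|\Lambda|\le3 .
\end{equation}
Moreover $|\arg T|<\pi/2$ and $|T|\asymp|z|\log(2+\rho/|z|)$.

On the positive real axis $\arg T<0$. On the positive imaginary axis
$$\arg T=\frac\pi2-\arg(1+P)-\arctan\frac{\re A}{2\pi+\im A}>0,$$
because the tangents of the two subtracted angles have product at most $\frac2\pi|P|\log|P|^{-1}<1$. So $T$ takes a positive value in the open quadrant. The local inverse of $T$ at that value continues along the whole positive axis: $T'$ does not vanish, and the inverse cannot reach the axes, $0$ or $\infty$.

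We obtain a zero $z_0=r_0e^{i\theta_0}$ of $\varphi'$ in the open quadrant, depending continuously on $t$. It satisfies
\begin{equation}\label{r0}
t\asymp r_0\log(2+\rho/r_0),\qquad ct/L\le r_0\le Ct .
\end{equation}
In the right half plane, $\re(zA)=\nu\int_0^\rho\re\frac z{z+u}\,du\ge\frac12\min(|z|,\rho)$. The equation $\re(z\varphi')=0$ reads $2\pi\im z=\re(zA)+t\im P$. Hence
\begin{equation}\label{y0}
\im z_0\ge\frac{\min(r_0,\rho)}{4\pi},\qquad t\theta_0\ge cS .
\end{equation}

\emph{Step 3: monotonicity.} For $z=re^{i\theta}$, put $g=\partial_r\re\varphi$. Then
\begin{align}
g&=\re(e^{i\theta}A)+\sin\theta\,\Big(\frac{t\rho}{|z+\rho|^2}-2\pi\Big),\label{g}\\
\partial_rg&=-\rho\,(r+\rho\cos\theta)\Big(\frac\nu{r|z+\rho|^2}+\frac{2t\sin\theta}{|z+\rho|^4}\Big).\label{gr}
\end{align}
Thus $\re\varphi$ is concave on each ray in the first quadrant. On the ray through $z_0$ its maximum is at $z_0$, and letting $r\to0$ gives
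\begin{equation}\label{height}
\re\varphi(z_0)\ge t\theta_0\ge cS .
\end{equation}
By \eqref{r0} there is also an absolute constant $\eta\in(0,\frac12)$ such that
\begin{equation}\label{ang}
\partial_\theta\re\varphi=t\re(1+P)-2\pi\re z-\im(zA)\ge t/2\qquad(r\le\eta r_0,\ |\theta|\le\pi/2).
\end{equation}

\emph{Step 4: the central piece.} From now on $\Lambda=\Lambda(z_0)$. We have $z\varphi'=O(t)$ for $z=z_0e^u$, $|u|\le\frac12$. So for small $u$,
$$\varphi(z_0e^u)=\varphi(z_0)+\tfrac12it\Lambda u^2+O(t|u|^3).$$
Fix a small absolute constant $\delta>0$, which is also small compared with $\eta^2$. By Rouch\'e's theorem $\psi'$ has exactly one zero $z_*$ with $|\Log(z_*/z_0)|\le\delta$. It depends continuously on $v$, and $z_*/z_0=1+O(L/t)$.

The central piece of our contour is $z=z_*\exp(e^{i\pi/4}u)$, for $-\delta\le u\le\delta$. By \eqref{Lam} and Laplace's method, the integral of $fq$ over it is $(1+o(1))e^{G(v)}$, where
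\begin{equation}\label{G}
G(v)=\psi(z_*)+\Log z_*+\frac{i\pi}4+\frac12\Log\frac{2\pi}{t\Lambda}.
\end{equation}
By \eqref{comp}, $|e^G|=\rho^{-\sigma}\exp(\re\varphi(z_0)+o(S))$. So anything bounded by $\rho^{-\sigma}\exp(\re\varphi(z_0)-cS)$ is negligible. By \eqref{height} this includes the error in \eqref{ZH}.

Let $z_\pm=r_\pm e^{i\theta_\pm}$ be the endpoints, corresponding to $u=\pm\delta$. Since $\re\Lambda$ and $\im(e^{i\pi/4}\Lambda)$ both exceed $\frac1{12}$,
\begin{equation}\label{ends}
\re\varphi(z_\pm)\le\re\varphi(z_0)-ct,\qquad g(z_+)\le-c,\qquad g(z_-)>0 .
\end{equation}

\emph{Step 5: the outer ray.} From $z_+$ we go radially to infinity. We claim that $g\le-c$ all along this ray. If $\theta_+\le\pi/2$ or $r_+\ge\delta\rho$, this follows from \eqref{gr} and \eqref{ends}. Otherwise $t\le C\delta\log(1/\delta)\rho$ by \eqref{r0}. For $r_+\le r\le\delta\rho$, \eqref{g} then gives
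$$g\le\sin\theta_+\,(2\theta_++2t/\rho-2\pi)\le-1,$$
and for $r\ge\delta\rho$ the function $g$ decreases. This proves the claim. By \eqref{comp} and \eqref{ends} the ray is negligible.

\emph{Step 6: the inner path.} Suppose first that $\theta_0\ge\delta$. Then $\delta/4\le\theta_-\le\pi/2$. Go radially inward from $z_-$ to $|z|=\frac12$, and along that circle to $\frac12$. On this path $\re\varphi\le\re\varphi(z_-)$, by concavity and \eqref{ang}. The factor $k/q=(1-q)^{-1}$ is bounded on the whole contour, and tends to $1$ on the central piece. Hence $H_0\sim e^G$.

Suppose now that $\theta_0<\delta$. By \eqref{r0} and \eqref{y0},
$$r_0\ge\frac\rho{4\pi\delta},\qquad t\asymp r_0,\qquad\im z_0\ge\frac\rho{4\pi}.$$
Write $k=q+q^2/(1-q)$, and treat the two terms separately.

For the first term, go radially inward from $z_-$ to $|z|=\eta r_0$, then along that circle to the positive axis, and then along the axis to $\frac12$. On the radial part $g\ge0$. This follows from concavity if $\theta_-\ge0$. If $\theta_-<0$ it follows from \eqref{g}, because $t\rho/|z+\rho|^2\le C\delta/\eta^2<2\pi$. On the arc and on the axis $\re\varphi$ is monotone. At their common point, \eqref{ang} and \eqref{y0} give
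$$\re\varphi(\eta r_0)\le\re\varphi(\eta z_0)-\tfrac12t\theta_0\le\re\varphi(z_0)-cS .$$
So the inner path is negligible.

For the second term, go from $\frac12$ along $|z|=\frac12$ to the ray through $z_0$, and follow that ray to infinity. Here $|1-q|^{-1}\le C/\theta_0\le d^C$, and
$$\re\varphi(z)-2\pi\im z\le\re\varphi(z_0)-c\rho\,(1+r/r_0).$$
For $r\ge r_0/2$ this holds because $\im z\ge\rho r/(4\pi r_0)$. For smaller $r$ it holds because \eqref{gr} gives $\partial_rg\le-c\rho/r_0^2$ on $[r_0/2,r_0]$. So the second term is negligible, and again $H_0\sim e^G$.

\emph{Step 7: the branch.} We have proved that $Z=(1+o(1))e^G$, with $G$ continuous. So $Z$ has no zeros in the rectangle, and one branch of $\log Z$ is $G+o(1)$. In \eqref{G} we may replace $z_*$, with error $o(1)$, by any $z_1$ such that $z_1/z_0\to1$ and $z_1\psi'(z_1)=o(\sqrt t)$.

At $v=\frac14+iL^{3/2}$ we have $r_0\asymp\sqrt L$, $P\to0$ and $A\sim L$. Hence $z_0\sim it/L$ and $\Lambda\to1$. The point $z_1=v/L$ satisfies $z_1\psi'(z_1)=O(\sqrt L\log L)$. This proves \eqref{end1}.

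At $v=\frac14+id^{12}$ we have $P\to1$ and $A\to0$. Hence $z_0\sim t/\pi$ and $\Lambda\to2$. With $X=z+a$, \eqref{U} gives
$$\psi(z)=\log C_d+(w-1)\Log X+2\pi iX-i\pi\rho+o(1)$$
for $|z/z_0-1|\le\frac12$. So we may take $z_1+a=i(w-1)/2\pi$. Then
$$G=\log C_d+w\Log(w-1)-(w-1)-w\log2\pi+i\pi(\tfrac w2-\rho)+\tfrac{i\pi}4+\tfrac12\log\tfrac\pi t+o(1).$$
Since $\Log(w-1)=\log2t-\frac{i\pi}2+o(1)$, Stirling's formula identifies this with $E(v)+o(1)$. This proves \eqref{end2}. \done

\section{Examples}

We close with two illustrations. The first concerns the leftmost nonreal zeros, and the second the real zeros beside the poles.

\subsection{Example One: Spheres and Real Projective Spaces}

Theorem \ref{main} gives
\begin{align*}
b(S^d)&=2\log d+(2\xi+o(1))\sqrt{\log d},\\
b(\mathbb{RP}^d)&=4\log d+(2\sqrt2\,\xi+o(1))\sqrt{\log d}.
\end{align*}
Thus passing to the antipodal quotient asymptotically doubles $b$, although the local geometry is unchanged. In both cases, and for the other projective spaces, $b(M)\sim2\log D(1)$, where $D(1)$ is the multiplicity of the first positive eigenvalue.

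For a fixed sphere and $c<d-1$, only finitely many nonreal zeros have $\re s\le c$ \cite[\S1.2]{xx}. Part C) shows that in large dimension some of these finitely many zeros lie far to the left of $d-1$.

\subsection{Example Two: Complex Projective Spaces}

Let $M=\mathbb{CP}^m$, so that $\rho=m$ and $L=2\log m+O(1)$. Let $v$ range over a compact subset of $\sigma>0$. On the Hankel contour used after \eqref{loop},
$$h(u/L)=1+i\pi u/L+O(|u|^2e^{|u|/2}L^{-2}).$$
Hence $J(v)=L^v(1+i\pi v/L+O(L^{-2}))/\Gamma(1+v)$, and \eqref{ZJ} becomes
$$Z(v)=-\frac{(L/m)^v}{\Gamma(1+v)}\cdot\frac{\sin\pi v-(\pi v/L)\cos\pi v+O(L^{-2})}{\sin\pi v}.$$
The residue at $v=1$ is thus asymptotic to $1/m$, which is its exact value by \cite[Proposition 3.1]{xx}.

For each fixed positive integer $j$, the numerator changes sign at $v=j+j/L+O(L^{-2})$. So the pole of $\zeta_M$ at $s=2j$ is accompanied by a real zero
$$s=2j+\frac j{\log m}+O_j\Big(\frac1{\log^2m}\Big).$$

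\end{document}
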